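\documentclass[aps,twocolumn,a4paper]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}
\title{Upper limit on a stochastic gravitational wave background at 3--5 Hz\\
from the attenuated band of Advanced LIGO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a direct upper limit on the stochastic gravitational wave (GW)
background at a few hertz from the largest sample in 32 s of public
Advanced LIGO strain data.
The published calibration filter attenuates this band by a prescribed
factor, and a Gaussian background that survives the filter cannot be hidden
by independent noise of any kind.
At 4--5 Hz we obtain $\Omega_{\rm gw}h_0^2\le1.3\times10^{4}/g^2$ at the
95\% confidence level, where $g$ is the ratio of the actual amplitude
response to the nominal one.
LIGO does not certify its calibration below 10 Hz, so the numerical limit is
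conditional on $g$.
Allowing a tenfold loss of response gives
$\Omega_{\rm gw}h_0^2\le1.3\times10^{6}$.
This is more than twelve orders of magnitude below the torsion-bar limit,
and about 380 times below the level reached by GRACE Follow-On at the same
frequencies.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic gravitational wave background (SGWB) can come from the early
universe or from unresolved astrophysical sources.
The cosmic microwave background limits the frequency integral of the early
component to $\Omega_{\rm gw}h_0^2<1.7\times10^{-6}$ \cite{clarke}.
Direct searches resolve the frequency and apply whenever the waves were
produced.

Direct limits vary greatly between bands.
The LIGO--Virgo--KAGRA search starts at 20 Hz and gives
$\Omega_{\rm gw}\le2.8\times10^{-9}$ for a flat spectrum \cite{lvk}.
Below 1 Hz, seismic data give $\Omega_{\rm gw}<1.2\times10^{8}$ from the
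Earth \cite{earth} and $\Omega_{\rm gw}<1.2\times10^{5}$ from the Moon
\cite{moon}.
The 1--5 Hz band was first searched by Kuwahara, Shoda, Eda and Ando with a
Torsion-bar Antenna (TOBA) \cite{kuwahara}.
They allowed the whole output of one detector to be signal, and found
$\Omega_{\rm gw}h_0^2\le6.0\times10^{18}$ at 2.58 Hz.
Ross \textit{et al.}\ \cite{ross} later used the laser ranging noise of
GRACE Follow-On (GRACE-FO) \cite{abich} and reported
$\Omega_{\rm gw}<3.3\times10^{7}$ at 0.1 Hz.
At 1--5 Hz that noise corresponds to
$\Omega_{\rm gw}h_0^2\sim10^{7}$--$10^{9}$, the best direct constraint in
this band known to us.

In this paper, we apply the single-detector reasoning of
Ref.~\cite{kuwahara} to Advanced LIGO below its usual band.
An upper limit needs only a lower bound on the response, and even a crude
one is enough to pass GRACE-FO.
We process no data. The observational input is a published sample maximum,
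which we turn into frequency-resolved limits.

\section{Advanced LIGO}

A LIGO detector measures the difference $\Delta L$ between two orthogonal
arms of length $L\simeq4\,$km.
Its mirrors act as free masses above the pendulum frequency of about 1 Hz
\cite{martynov}, so a GW contributes $\Delta L=Lh$ with
$h=(h_{xx}-h_{yy})/2$.

A feedback loop holds the arms at their operating point.
In Fourier space its error signal $e$ and control signal $d$ obey
\begin{equation}
\tilde e=C(\Delta\tilde L-A\tilde d),\qquad \tilde d=D\tilde e ,
\label{loop}
\end{equation}
where $C$, $D$ and $A$ are the transfer functions of the sensor, the digital
filter and the actuator.
The released strain $x$ is built from models $C_{\rm m}$ and $A_{\rm m}$
\cite{viets}:
\begin{equation}
\tilde x=\frac{W}{L}\left(\frac{\tilde e}{C_{\rm m}}+A_{\rm m}\tilde d\right).
\label{recon}
\end{equation}
The factor $W$ suppresses seismic noise.
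In the pipeline of Ref.~\cite{viets}, the components below 9 Hz are
multiplied by the fourth power of half a Hann window, that is,
\begin{equation}
W(f)=\sin^8\!\left(\frac{\pi f}{18\,{\rm Hz}}\right),\qquad f\le9\,{\rm Hz}.
\label{window}
\end{equation}
This roll-off is gradual: $W=0.029$ at 4 Hz and $W=0.12$ at 5 Hz.

Equations (\ref{loop}) and (\ref{recon}) give the response $R$ of $x$ to
$h$,
\begin{equation}
R=W\,\frac{C/C_{\rm m}+GA_{\rm m}/A}{1+G},\qquad G=ADC .
\label{response}
\end{equation}
We absorb into $C_{\rm m}$ and $A_{\rm m}$ any difference between the
implemented filters and Eq.~(\ref{window}).
Exact models give $R=W$.
For a frequency interval $I$ we measure the departure from this by
\begin{equation}
g_I=\exp\left\langle\ln\frac{|R|}{W}\right\rangle_I ,
\label{gain}
\end{equation}
where $\langle\cdot\rangle_I$ is the uniform average over $f\in I$.

The calibration error in the first observing run was below 10\% from 10 Hz
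upward \cite{martynov}.
Below 10 Hz the released data are not certified as a faithful measure of
strain \cite{opendata}.
We therefore keep $g_I$ explicit, and for our conservative numbers we
\emph{assume}
\begin{equation}
g_I\ge0.1 .
\label{assume}
\end{equation}
To see how much error this admits, note that Eq.~(\ref{response}) implies
\begin{equation}
\frac{|R|}{W}\ge\frac{|G|\,|A_{\rm m}/A|-|C/C_{\rm m}|}{|G|+1}.
\label{margin}
\end{equation}
The loop bandwidth is about 100 Hz \cite{martynov}, so $|G|\ge10$ is
expected at 3--5 Hz.
The right side then exceeds 0.12 even if the actuation path is three times
too weak and the sensing path is twice too strong, with the worst relative
phase.

We use the public records around GW150914, which start at GPS time
1126259446 and last $T=32\,$s at 4096 samples per second \cite{opendata}.
Their extremes are printed in the accompanying tutorial \cite{tutorial}.
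The Hanford samples lie between $-7.04\times10^{-19}$ and
$7.71\times10^{-19}$, so
\begin{equation}
X\equiv\max_t|x(t)|\le7.72\times10^{-19}.
\label{datum}
\end{equation}
The Livingston samples lie between $-1.87\times10^{-18}$ and
$-4.6\times10^{-20}$, with mean $-1.05\times10^{-18}$.
These values and Eq.~(\ref{window}) are quoted inputs, which have not been
rechecked here against the original documents or files.

\section{Analysis}

Let $\Omega_{\rm gw}(f)$ be the GW energy density per unit $\ln f$ divided
by the critical density, and write $H_0=h_0H_{100}$ with
$H_{100}=100\,$km/s/Mpc.
As in Ref.~\cite{kuwahara}, we take the SGWB to be Gaussian, stationary,
isotropic and unpolarized.
The one-sided spectral density of $h$ is then \cite{allen}
\begin{equation}
S_h(f)=K\,\frac{\Omega_{\rm gw}(f)h_0^2}{f^3},
\label{Sh}
\end{equation}
where $K=3H_{100}^2/10\pi^2=3.19\times10^{-37}\,{\rm Hz}^2$.

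We write $x=s+n$, where $s$ is the SGWB contribution, with zero mean and
spectral density $S_s=|R|^2S_h$.
The only assumption on $n$ is that it is independent of $s$.
It may be non-Gaussian and nonstationary, and it includes offsets, spectral
lines and GW150914 itself.
That event was found above 30 Hz, so we treat the choice of the record as
independent of the background at a few hertz.

We derive two kinds of limit.
The first bounds the mean level in a band,
\begin{equation}
\bar\Omega_I=\exp\langle\ln\Omega_{\rm gw}\rangle_I ,
\end{equation}
which is $\Omega_{\rm gw}$ itself if the spectrum is flat within $I$.
The second bounds the energy in a band for any spectral shape.
Neither assumes anything about the spectrum outside the band.

For the first limit, let $I=[kB,(k+1)B]$ with $k$ a positive integer.
Keep one sample every $1/(2B)$ seconds, which leaves $N=2BT$ samples
$x_j=s_j+n_j$.
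The stationary sequence $s_j$ has the aliased spectral density
\begin{equation}
S_B(\nu)=\sum_{m=-\infty}^{\infty}S_s(|\nu+2mB|),\qquad 0<\nu<B .
\label{alias}
\end{equation}
Kolmogorov's formula \cite{brockwell} states that the mean square error of
the best linear prediction of $s_j$ from its entire past is
\begin{equation}
v=B\exp\left[\frac1B\int_0^B\ln S_B(\nu)\,d\nu\right].
\end{equation}
Take $m=k/2$ if $k$ is even and $m=-(k+1)/2$ if $k$ is odd.
Then $|\nu+2mB|$ runs once over $I$.
Dropping the other terms of Eq.~(\ref{alias}), which are nonnegative, gives
\begin{equation}
v\ge v_I\equiv Be^{\langle\ln S_s\rangle_I}
=BKw_I\,g_I^2\,\bar\Omega_Ih_0^2 ,
\label{vI}
\end{equation}
where $w_I=\exp\langle\ln(W^2/f^3)\rangle_I$.

Now condition on the whole noise record and on $s_1,\dots,s_{j-1}$.
By independence, $x_j$ is then Gaussian with the conditional variance of
$s_j$.
This variance is at least $v$, because a finite past predicts no better
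than the entire past.
The noise changes only the mean.
A Gaussian variable is most likely to fall in $[-a,a]$ when its mean is
zero, so the conditional probability of $|x_j|\le a$ is at most
${\rm erf}(a/\sqrt{2v_I})$.
Multiplying over $j$ and averaging over the noise, we find
\begin{equation}
P(X\le a)\le\left[{\rm erf}\!\left(\frac{a}{\sqrt{2v_I}}\right)\right]^N .
\label{smallball}
\end{equation}
Bounds of this form are known in the theory of small deviations of Gaussian
processes \cite{weber}.
Here aliasing lets us apply one to each frequency band.

We require an error probability of at most 0.025 per detector, so that we
may quote the better of the two at 95\% confidence.
For $B=1\,$Hz we have $N=64$ and set $z=1.91$.
For $B=0.5\,$Hz we have $N=32$ and set $z=1.60$.
At $a=z\sqrt{v_I}$ the right side of Eq.~(\ref{smallball}) is
$0.94387^{64}=0.0248$ and $0.89040^{32}=0.0244$, respectively.
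Unless the event $X\le z\sqrt{v_I}$ occurs, Eq.~(\ref{vI}) gives
\begin{equation}
\bar\Omega_Ih_0^2\le\frac{X^2}{z^2BKw_I\,g_I^2}.
\label{limit}
\end{equation}

It remains to bound $w_I$ from below.
With $f$ in hertz, put $u(f)=16\ln\sin(\pi f/18)-3\ln f$, so that
$w_I=e^{\langle u\rangle_I}\,{\rm Hz}^{-3}$.
Since $\sin y\le y$,
\begin{equation}
u''=-\frac{16(\pi/18)^2}{\sin^2(\pi f/18)}+\frac{3}{f^2}
\le-\frac{13}{f^2}<0 .
\end{equation}
The trapezoidal rule therefore underestimates $\langle u\rangle_I$.
From $u(4)=-11.230$, $u(4.5)=-10.057$ and $u(5)=-9.093$ we obtain
$w_I\ge4.06\times10^{-5}\,{\rm Hz}^{-3}$ for 4--5 Hz.
Equations (\ref{datum}) and (\ref{limit}) then give our main result,
\begin{equation}
\bar\Omega_Ih_0^2\le\frac{1.3\times10^{4}}{g_I^2},\qquad
I=[4,5]\,{\rm Hz}.
\label{main}
\end{equation}
Under assumption (\ref{assume}) the limit is $1.3\times10^6$.
Table \ref{tab} lists the results for half-hertz bands, where we used only
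the two endpoints in the trapezoidal rule.
The Livingston record gives $7.5\times10^4/g_I^2$ at 4--5 Hz, with $g_I$
now referring to that separately calibrated detector.

\begin{table}
\caption{Upper limits at 95\% confidence from the Hanford record.
The second column is a lower bound on $w_I$ in Hz$^{-3}$, and the third is
the limit on $g_I^2\bar\Omega_Ih_0^2$.
The fourth is Eq.~(\ref{grace}) at the lower edge of the band.
Our limit is the stronger of the two if $g_I>g_*$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$I$ (Hz) & $w_I$ & Limit & GRACE-FO & $g_*$\\
\hline
2.0--2.5 & $1.70\times10^{-8}$ & $8.6\times10^{7}$ & $6.2\times10^{7}$ & 1.2\\
2.5--3.0 & $1.93\times10^{-7}$ & $7.6\times10^{6}$ & $1.2\times10^{8}$ & 0.25\\
3.0--3.5 & $1.34\times10^{-6}$ & $1.1\times10^{6}$ & $2.1\times10^{8}$ & 0.072\\
3.5--4.0 & $6.51\times10^{-6}$ & $2.3\times10^{5}$ & $3.3\times10^{8}$ & 0.026\\
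4.0--4.5 & $2.38\times10^{-5}$ & $6.2\times10^{4}$ & $5.0\times10^{8}$ & 0.011\\
4.5--5.0 & $6.94\times10^{-5}$ & $2.2\times10^{4}$ & $7.1\times10^{8}$ & 0.0056\\
\hline
4.0--5.0 & $4.06\times10^{-5}$ & $1.3\times10^{4}$ & $5.0\times10^{8}$ & 0.0051\\
\end{tabular}
\end{ruledtabular}
\end{table}

A geometric mean does not constrain a narrow peak, and the second limit
covers that case.
Let $s'$ be the part of $s$ at 4--5 Hz, with variance $\sigma^2$.
The rest of $s$ is independent of $s'$ and can be counted as noise.
Two samples of $s'$ separated by $\tau=(228/4096)\,$s have the correlation
coefficient
\begin{equation}
r=\frac{1}{\sigma^2}\int_{4\,{\rm Hz}}^{5\,{\rm Hz}}
S_s(f)\cos(2\pi f\tau)\,df .
\end{equation}
The phase $2\pi f\tau$ lies between $80.1^\circ$ and $100.2^\circ$, so
$|r|\le0.18$ for every spectrum.
The joint probability density of the two samples is at most
$1/(2\pi\sigma^2\sqrt{1-r^2})$.
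For any fixed noise, $X\le a$ confines them to a square of area $4a^2$.
Hence
\begin{equation}
P(X\le a)\le0.648\,a^2/\sigma^2 ,
\end{equation}
which is below 0.025 at $a=\sigma/\sqrt{26}$.
Our limit is therefore $\sigma^2\le26X^2$.
The function $W^2/f^2$ increases across the band and exceeds
$5.30\times10^{-5}\,{\rm Hz}^{-2}$ at 4 Hz.
With Eq.~(\ref{Sh}) this gives
\begin{equation}
\int_{4\,{\rm Hz}}^{5\,{\rm Hz}}\Omega_{\rm gw}h_0^2\,d\ln f
\le\frac{9.2\times10^{5}}{g_{\min}^2},
\label{integral}
\end{equation}
where $g_{\min}$ is the minimum of $|R|/W$ in the band.

All these limits hold simultaneously.
For a given detector, each can fail only if $X$ falls below a threshold
fixed by the true spectrum and response.
These events are nested, so their union is the largest of them and has
probability at most 0.025.
For both detectors together the probability of any failure is at most 0.05.

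\section{Discussion}

To compare with GRACE-FO, we convert its noise in our normalization.
In an isotropic background, the power in an observable $Q^{ij}h_{ij}$ is
proportional to $Q^{ij}Q_{ij}-({\rm tr}\,Q)^2/3$.
This is $1/2$ for LIGO.
It is $1/6$ for the fractional length change of a single arm along a unit
vector $\hat n$, for which $Q^{ij}=\hat n^i\hat n^j/2$.
A ranging noise $S_\ell$ on a baseline $\ell$ thus corresponds to
\begin{equation}
\Omega_{\rm gw}h_0^2=\frac{3f^3S_\ell}{K\ell^2}
=7.8\times10^{6}\left(\frac{f}{1\,{\rm Hz}}\right)^3 .
\label{grace}
\end{equation}
Here we used $\ell=220\,$km and
$\sqrt{S_\ell}=0.2\,{\rm nm}/\sqrt{\rm Hz}$, the lowest level quoted in
Refs.~\cite{abich,misfeldt}.
This comparison favors GRACE-FO, since it includes no statistical or
calibration margin.

At 4--5 Hz, Eq.~(\ref{main}) is lower than Eq.~(\ref{grace}) by a factor of
$3.8\times10^4$ at the nominal response, and by 380 under assumption
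(\ref{assume}).
The corresponding gains over the best TOBA value are $4.6\times10^{14}$ and
$4.6\times10^{12}$.
For a spectrum that is flat over 1--5 Hz, Eq.~(\ref{main}) applies to the
whole band.
It then improves on the best GRACE-FO value, at 1 Hz, by factors of 600 and
6, respectively.
The shape-independent limit (\ref{integral}) should be compared with
$1.6\times10^8$, the integral of Eq.~(\ref{grace}) over the same band.

The method also reaches into the gap between the GRACE-FO Nyquist frequency
of 4.8 Hz and the 20 Hz edge of Ref.~\cite{lvk}.
For 5--6, 6--7, 7--8 and 8--9 Hz, Eq.~(\ref{limit}) bounds
$g_I^2\bar\Omega_Ih_0^2$ by 2300, 730, 400 and 360.

The result has three limitations.
First, Eq.~(\ref{assume}) is an assumption and not a measurement.
We take the prescription of Ref.~\cite{viets} to describe this data release,
and we extend the actuator model below its certified band.
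The extension is less secure toward 3 Hz, where the suspensions have
resonances and $W$ is small.
Any further high-pass filter would lower $g_I$.
The large constant offset in the Livingston record argues against one, since
an ordinary high-pass filter would have removed it, but this is only
supporting evidence.
The improvement at 4--5 Hz survives unless the response is about 200 times
weaker than nominal.

Second, under Eq.~(\ref{assume}) we improve the frequency-resolved limit
only above 3 Hz.
At lower frequencies GRACE-FO remains better unless a spectral shape is
assumed.

Third, our limit is far above the closure density, as are the earlier direct
limits in this band.
It does not compete with bounds inferred from the cosmic expansion.

There is room for further progress.
Equation (\ref{datum}) includes the noise at all frequencies, so a spectral
analysis of the same record should give lower limits.
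A cross-correlation of the unfiltered Hanford and Livingston control signals,
with a response measured at a few hertz, would remove assumption
(\ref{assume}) and allow long integration.

\section{Conclusion}

We derived upper limits on the SGWB at a few hertz from the largest sample in
a public Advanced LIGO record, with a confidence level that holds for any
noise independent of the background.
At 4--5 Hz the 95\% limit is $\Omega_{\rm gw}h_0^2\le1.3\times10^4$ for the
nominal response, and $\Omega_{\rm gw}h_0^2\le1.3\times10^6$ if the response
is at least one tenth of nominal.
Under that condition, these are the strongest direct limits at 1--5 Hz of
which we are aware.

\end{document}
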